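\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\tO}{\tilde{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{Dynamic Range Mode in $O(N^{0.5808})$ Worst-Case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic range mode problem is to maintain a sequence of at most $N$ elements under insertions and deletions, so that a most frequent value of any contiguous subsequence can be reported. We give a deterministic data structure with worst-case $O(N^{0.580774})$ time per operation and $O(N^{1.247441})$ space. This improves the time exponents $0.655994$ of Sandlund and Xu (ICALP 2020) and $0.6524$ of Gu, Polak, Vassilevska Williams and Xu (ICALP 2021), and uses less space than either. The data structure counts frequencies modulo small numbers by fast matrix multiplication and subtracts the false matches. Its main new ingredient is a balanced assignment of guard values to ranges, which limits the false matches that an update can make relevant.
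\end{abstract}

\section{Introduction}

A mode of a sequence is a value that occurs in it most often. In the dynamic range mode problem, a sequence $a_1,\ldots,a_n$ with $n\le N$ undergoes insertions and deletions, and a query $[l,r]$ asks for a mode of $a_l,\ldots,a_r$. The modes of two adjacent ranges say little about the mode of their union, and all known exact solutions need polynomial time per operation.

For combinatorial data structures the exponent is understood. Chan et al.~\cite{CDLMW} and El-Zein et al.~\cite{EHMS} achieve $\tO(N^{2/3})$ time per operation,\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $N$.} and Jin and Xu~\cite{JX} prove a matching lower bound under the combinatorial $4$-Clique hypothesis. For general data structures, the online matrix-vector multiplication (OMv) hypothesis~\cite{HKNS} rules out $O(N^{1/2-\varepsilon})$ time per operation; see~\cite{SX}.

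Sandlund and Xu~\cite{SX} were the first to go below the exponent $2/3$. They reached $\tO(N^{0.655994})$ by reducing the problem to a data structure version of the Min-Plus product. Gu, Polak, Vassilevska Williams and Xu~\cite{GPVX} improved that subroutine and obtained $O(N^{0.6524})$, which to our knowledge is the best published bound. In terms of the square matrix multiplication exponent $\omega$, their exponent is $(\omega+9)/(\omega+15)$. This exceeds $0.647$ for every $\omega\ge2$, so it gains little from the recent bound $\omega\le 9/4$~\cite{OpenAI}.

\subsection{Our Results}

We close more than $45\%$ of the gap between the exponents $0.6524$ and $1/2$. Below, $\omega(a,b,c)$ is the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix.

\begin{theorem}\label{thm:main}
Let $0<t<2/3$ be a rational constant such that
\begin{equation}\label{eq:cond}
\omega(1-t,\,t,\,1-t)+\tfrac23<3t .
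\end{equation}
Then dynamic range mode on a sequence of length at most $N$ has a deterministic data structure with worst-case $\tO(N^t)$ time per insertion, deletion and query, and $\tO(N^{t+2/3})$ space.

Condition~\eqref{eq:cond} holds whenever $t>(7+2\sqrt{37})/33=0.5807734\ldots$. In particular, $O(N^{0.580774})$ time per operation and $O(N^{1.247441})$ space suffice.
\end{theorem}

The numerical exponent uses the rectangular matrix multiplication bound of Uzna\'nski~\cite{Uzn}. Most of the improvement does not depend on it. Cutting the rectangular product into square ones shows that \eqref{eq:cond} holds for $t>(3\omega-1)/(3\omega+3)$. Thus even the bound $\omega<2.373$, available to Sandlund and Xu, gives $O(N^{0.6048})$.

We do not match the OMv lower bound, and the optimal exponent remains open. Condition~\eqref{eq:cond} forces $t>5/9$ whatever the cost of matrix multiplication, so this construction cannot reach $1/2$.

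\subsection{Discussion of Technical Difficulty}

Let $T$ be the target time per operation, and let $P=N^{2/3}/T$ be the intended speedup over the combinatorial bound. We start from an idea of Chi, Duan, Xie and Zhang~\cite{CDXZ} for the monotone Min-Plus product. To decide whether some value occurs exactly $v$ times in a range, count the values whose frequency is congruent to $v$ modulo some $q$. Then subtract the \emph{false matches}, whose frequency is congruent but not equal to $v$. The first count is a sum over values, so it is easy to update, and matrix multiplication lets us afford $q\approx P$.

The difficulty lies in the false matches. A static algorithm knows a few candidate answers for every range, and finds the false matches for those only. A data structure has no such knowledge. Updates to a few dominant values can change the answers of all ranges at once, and preparing a list of false matches for every possible answer is too expensive. We deal with this in two ways, depending on how often a value occurs.

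For values with $O(N^{1/3})$ occurrences, we split the query range into dyadic blocks and use a different modulus for each block length. Longer blocks need a larger modulus to keep the false matches few. They also lead to smaller matrices, and the two effects cancel. The resulting structure handles all frequencies $v$, and can replace all occurrences of a value in $\tO(T)$ time.

For more frequent values we use a coarse grid of ranges. We select a layer $S$ holding about half of the values or more. Each grid cell receives a \emph{guard}: a value that is, up to a small error, at least as frequent there as every value of $S$. No value guards many cells. A value of $S$ can be the mode only if it is at least as frequent as the guard, so lower frequencies become relevant in a cell only when its guard is updated. Each update therefore calls for new lists in few cells, and can pay for them. The values outside $S$ are treated recursively. The guards themselves are found by running the first structure on a sample of the occurrences.

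\section{Related Work}

Static range mode was introduced by Krizanc, Morin and Smid~\cite{KMS}. Chan et al.~\cite{CDLMW} gave a linear-space solution with $O(\sqrt{n/\log n})$ query time, a reduction from Boolean matrix multiplication, and the first dynamic data structures. El-Zein et al.~\cite{EHMS} achieved worst-case $O(n^{2/3})$ time in linear space. The faster structures of \cite{SX} and \cite{GPVX} use $\tO(N^{1.327997})$ and $O(N^{1.3262})$ space, respectively. Dynamic mode queries have also been studied for paths in trees~\cite{GH} and for subtrees~\cite{Zhou}.

For a batch of $n$ queries on a static array, Vassilevska Williams and Xu~\cite{VX} broke the $n^{3/2}$ bound using a structured Min-Plus product. Improvements followed in~\cite{GPVX,GH,Durr}, the last of them through the randomized algorithm of Chi et al.~\cite{CDXZ}. That algorithm was derandomized by Jin, Park, Saha and Xu~\cite{JPSX}. Recently, di Gravina~\cite{diG} obtained the exponent $5-\sqrt{13}<1.395$ for the batch problem.

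We use several ideas from this literature. Encoding frequencies as exponents goes back at least to Alon, Galil and Margalit~\cite{AGM}. Modular counting, with false matches refined from coarse to fine scales, is from~\cite{CDXZ}. The observation that primes can be compared through counts that include the true matches is from~\cite{JPSX}. Our use of monotonicity in both endpoints, and the evaluation of such counts at the corners of a cell, have static counterparts in~\cite{diG}. Passing overloaded values to a later layer resembles Chan's dynamic convex hull structure~\cite{Chan}, which does so with planes that lie in too many conflict lists. The binary search that recovers a mode from its frequency is from~\cite{SX}.

\section{Preliminaries}

We work on a word RAM with $O(\log N)$-bit words. An \emph{element} is an entry of the sequence, and a \emph{value} is what an element holds.

\begin{problem}[Dynamic Range Mode]
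Maintain an initially empty sequence, whose length never exceeds $N$, under the following operations: insert an element at a given index, delete the element at a given index, and report a most frequent value among $a_l,\ldots,a_r$ for given $l\le r$.
\end{problem}

\step{Matrix Multiplication and Parameters}

The function $\omega(a,b,c)$ is homogeneous and convex~\cite{LR}, and $\omega(a,b,c)\ge a+b$. The following bound extends the result $\omega\le9/4$ of~\cite{OpenAI}; see also~\cite{ABZ}.

\begin{fact}[{\cite[Corollary 1.2]{Uzn}}]\label{fact:rect}
Over every field of characteristic zero, $\omega(1,k,1)\le 1+k+\frac1{4k}$ for all $k\ge\frac12$.
\end{fact}

For $1/2\le t<2/3$ this gives $\omega(1-t,t,1-t)\le 1+(1-t)^2/(4t)$. Hence \eqref{eq:cond} holds when $33t^2-14t-3>0$, that is, when $t>(7+2\sqrt{37})/33$. It remains to prove the first part of Theorem~\ref{thm:main}.

Fix $t$ as in the theorem. We may assume that $N$ is a sufficiently large power of $8$. Let $T=\Theta(N^t)$ be a power of two, and put
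\[
F=N^{1/3},\qquad P=F^2/T,\qquad m=N/T=PF .
\]
Since $\omega(1-t,t,1-t)\ge1$, we have $5/9<t<2/3$. Therefore
\begin{equation}\label{eq:params}
2\le P\le F\le m\le Pm\le T\le F^2 \qquad\text{and}\qquad N\le T^2 .
\end{equation}
Beyond these inequalities, condition~\eqref{eq:cond} is used only in the next lemma.

\begin{lemma}\label{lem:mm}
Let $1\le d=O(m)$ and $D,q\le N^{O(1)}$. A $d\times D$ matrix and a $D\times d$ matrix over $\mathbb{Z}[y]/(y^q-1)$, with $O(\log N)$-bit coefficients, can be multiplied in
\[
\tO\Big(\frac{qd}{Pm}\,(D+T)\,T\Big)
\]
time. If $qd=O(Pm)$ and the entries are generated on demand, the working space is $\tO(T^2)$.
\end{lemma}

\begin{proof}
Let $\delta=3t-\frac23-\omega(1-t,t,1-t)>0$. The function $a\mapsto\omega(a,t,a)-a-t$ is convex, nonnegative and zero at $a=0$, so it is nondecreasing. For $0\le a\le 1-t$ we get
\[
\omega(a,t,a)\le a+\omega(1-t,t,1-t)-(1-t)=a+4t-\tfrac53-\delta .
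\]
Note that $T^2/(Pm)=\Theta(N^{4t-5/3})$. After splitting into constantly many products we have $d\le N^{1-t}$. Round $\log_N d$ up to one of finitely many points of $[0,1-t]$ spaced at most $\delta/2$ apart. One of finitely many recursive bilinear algorithms over $\mathbb{Q}$ then computes a $d\times T\times d$ product with $O(dT^2/(Pm))$ ring operations. All intermediate coefficients have $O(\log N)$ bits, so a ring operation takes $\tO(q)$ time. Finally, cut the inner dimension into $\lceil D/T\rceil$ pieces and process them one at a time.
\end{proof}

\step{Primes}

There are $\Omega(\rho/\log(2\rho))$ primes in $(\rho,2\rho]$, and an integer $z\neq0$ has at most $\log_2|z|$ prime divisors. This gives the first fact below. The second follows by repeatedly choosing the prime that passes the most remaining tests.

\begin{fact}\label{fact:primes}
Let $1\le\rho\le N$ be an integer. A nonzero integer of absolute value $O(N)$ is divisible by an $O(\log^2 N/\rho)$ fraction of the primes in $(\rho,2\rho]$.
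\end{fact}

\begin{fact}\label{fact:greedy}
Suppose a table records which primes of a given set pass each of $N^{O(1)}$ tests, and every test is passed by at least half of the primes. In time near-linear in the size of the table, we can choose $O(\log N)$ primes such that every test is passed by one of them.
\end{fact}

\step{Positions and Versions}

By global rebuilding~\cite{Overmars}, we may assume that there are at most $N$ updates in total. Indeed, every $N$ updates we can start a new copy of the data structure. During the next $N$ updates it receives a snapshot of the sequence and the updates made since. It then answers the queries during $N$ further updates. Each copy receives at most $3N$ updates, so it suffices to increase $N$ by a constant factor.

\emph{Time} $s$ is the moment after the $s$-th update. Each inserted element receives a permanent \emph{position} in an ordered list, which it keeps after being deleted. Thus there are at most $N$ positions, and each has a fixed value. A balanced search tree compares positions, and converts between indices and positions, in $O(\log N)$ time. A \emph{range} is an interval of positions.

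Let $X_c^s$ be the set of positions of the occurrences of value $c$ at time $s$, and let $n_c^s(R)=|X_c^s\cap R|$. We omit $s$ for the current time. We keep a log of the updates and store these sets in persistent balanced search trees with subtree sizes, using path copying~\cite{DSST}. This takes $\tO(N)$ space and gives any $n_c^s(R)$ in $\tO(1)$ time. We write $\mu(R)=\max_c n_c(R)$ for the frequency of the mode of $R$.

We will rebuild on a geometric schedule. Let $\tau_j=2^jT$, and at time $s$ let
\[
s_j=\max\{0,\ (\lfloor s/\tau_j\rfloor-1)\,\tau_j\}.
\]
Then
\begin{equation}\label{eq:schedule}
s-s_j<2\tau_j\qquad\text{and}\qquad s_j-s_{j+1}\in\{0,\tau_j,2\tau_j\}.
\end{equation}
A computation started at a positive time no later than $s_j$, and spread over the next $\tau_j$ updates, is complete at time $s$.

\section{Main Algorithm}

Our subroutines operate on whole sets of occurrences. A \emph{family} contains at most one set for each value $c$, consisting of positions with value $c$. The sets are therefore disjoint and have total size at most $N$. Each set is given as a pointer to a balanced search tree that is never modified. A \emph{change} adds, removes or replaces one set. We consider three queries on a family.
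\begin{itemize}
\item A \emph{residue query} $R$, for a fixed modulus $q\le 2P$, returns for every $0\le z<q$ the number of sets $Y$ with $|Y\cap R|\equiv z\pmod q$.
\item A \emph{threshold query} $(R,v)$, with $v\ge1$, returns the number of sets $Y$ with $|Y\cap R|\ge v$.
\item A \emph{maximum query} $R$ returns $\max_Y|Y\cap R|$ and a value whose set attains it. On an empty family it returns $0$.
\end{itemize}
Call a data structure for a family \emph{efficient} if, starting from the empty family and over $O(N)$ changes, it takes worst-case $\tO(T)$ time per change and per query and uses $\tO(F^2T)$ space.

The answers to the first two queries are sums over the sets. The logarithmic method~\cite{BS,Overmars} therefore reduces them to static problems.

\begin{lemma}\label{lem:dyn}
Consider either residue or threshold queries, on families whose sets obey a fixed size bound. Suppose every such family of $D$ sets can be preprocessed in $\tO((D+T)T)$ time and $\tO(F^2T)$ space so that a query takes $\tO(T)$ time. Then there is an efficient data structure for these queries.
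\end{lemma}

\begin{proof}
In this proof, time counts changes. At each positive multiple $s'$ of $\tau_j$, take the at most $\tau_j$ values whose sets changed during the epoch $(s'-\tau_j,s']$. Build two static structures: one for the sets these values had at time $s'-\tau_j$, and one for the sets they have at time $s'$. The difference of their answers is the effect of the epoch on a query. The construction takes $\tO(\tau_jT)$ time, which we spread over the next $\tau_j$ changes. There are $O(\log N)$ levels $j$, so each change costs $\tO(T)$.

At time $s$, by~\eqref{eq:schedule}, each interval $(s_{j+1},s_j]$ consists of at most two epochs of level $j$, and their structures are complete. These intervals partition $(0,s_0]$, so summing their effects answers the query for the family at time $s_0$. We then account for the fewer than $2T$ later changes in $\tO(1)$ time each. Only the last $O(1)$ epochs of each level need to be kept.
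\end{proof}

For residue queries, the static problem is a single matrix product.

\begin{lemma}\label{lem:residue}
For every $q\le2P$, there is an efficient data structure for residue queries modulo $q$ on families whose sets have size at most $2m$.
\end{lemma}

\begin{proof}
Given $D$ sets, merge them into a sorted sequence of length $n\le\min\{N,2mD\}$. This takes $\tO(DT)$ time. Let $p_c(x)$ be the number of elements with value $c$ among the first $x$. For $0\le i,j\le n/T$ define
\[
A_{i,c}=y^{-p_c(iT)},\qquad B_{c,j}=y^{p_c(jT)}
\]
over $\mathbb{Z}[y]/(y^q-1)$. For $i\le j$, the coefficients of $(AB)_{i,j}$ answer the residue query for the index interval $(iT,jT]$. By Lemma~\ref{lem:mm}, the product takes $\tO((D+T)T)$ time. It occupies $O(Pm^2)=O(T^2)$ space.

Given a range, find the corresponding index interval by binary search and round both ends down to multiples of $T$. This affects the counts of fewer than $2T$ sets, and we correct their contributions individually. Now apply Lemma~\ref{lem:dyn}.
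\end{proof}

The next lemma gives exact answers when the sets are small. We will use it both for infrequent values and for samples of frequent values.

\begin{lemma}\label{lem:small}
There is an efficient data structure for threshold and maximum queries on families whose sets have size at most $2F$.
\end{lemma}

\begin{proof}
It is enough to support threshold queries. Binary search on $v$ then finds the maximum. If it is positive, a second binary search finds the shortest prefix of $R$ in which it is attained, and the last position of that prefix identifies a maximizing set. For this search we keep the union of the sets in a search tree, at a cost of $\tO(F)$ per change. If the maximum is zero, any set attains it.

By Lemma~\ref{lem:dyn}, we only need a static structure for $D$ sets. Merge them into a sequence of values $b_1,\ldots,b_n$. Pad it with blanks so that $n$ is a power of two, $T\le n\le N$ and $n=O(DF+T)$. Blanks are ignored in all counts. Let $p_c(x)$ be the number of occurrences of $c$ in $b_1,\ldots,b_x$. For $x\le r$, let
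\[
\rk(x,r)=p_{b_x}(r)-p_{b_x}(x-1)
\]
be the number of occurrences of $b_x$ in $b_x,\ldots,b_r$.

Let $\Phi_v(l,r)$ be the number of values with at least $v$ occurrences in the index interval $(l,r]$. Extending $(x,r]$ to the left by one element raises the count of $b_x$ to $\rk(x,r)$. Hence for $l\le l'\le r$,
\begin{equation}\label{eq:peel}
\Phi_v(l,r)-\Phi_v(l',r)=\big|\{x\in(l,l'] : \rk(x,r)=v\}\big| .
\end{equation}
We prepare to evaluate the right-hand side whenever $l'-l=\rho T$ for a power of two $\rho$, and $l$ and $r$ are multiples of $\rho T$.

\step{Preprocessing Step 1: Store Approximate Counts}

Put $u(x,r)=\lfloor\rk(x,r)/P\rfloor$, which lies between $0$ and $U=2F/P$. For fixed $x$ and $u$, the indices $r\ge x$ with $u(x,r)=u$ form an interval $[r_1,r_2]$, which can be read from the occurrence list of $b_x$. If the interval is nonempty, store the point $(x,r_1,r_2)$ in a three-dimensional range tree $\mathcal{T}_u$. For any interval $I$ and index $r$, this tree counts the $x\in I$ with $u(x,r)=u$ in $\tO(1)$ time, and reports them in $\tO(1)$ time each. The trees take $\tO(nU)$ time and space in total.

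\step{Preprocessing Step 2: Choose the Moduli}

Perform this step and the next for every power of two $\rho$ with $\rho T\le n$. Cut the sequence into blocks of length $\rho T$. A test is a triple $(I,r,u)$, where $I$ is a block, $r\in[\max I,n]$ is a multiple of $\rho T$, and $0\le u\le U$. For a prime $\pi\in(\rho,2\rho]$, let
\[
E_\pi(I,r,u)=\{x\in I:\ u(x,r)\equiv u \pmod{\pi}\ \text{ and }\ u(x,r)\neq u\}.
\]
By Fact~\ref{fact:primes}, the average size of this set over $\pi$ is at most a fixed bound that is $O(T\log^2N)$. Say that $\pi$ passes the test if the size is at most twice this bound. At least half of the primes pass each test.

For a pair $(I,r)$, we obtain the histogram of $u(x,r)$ over $x\in I$ with $U+1$ counting queries. From it, the sizes $|E_\pi(I,r,u)|$ for all $u$ follow in $O(U)$ time per prime. The whole table thus takes $\tO((n/(\rho T))^2\rho U)=\tO(nU)$ time, since $n\le T^2$. Choose $O(\log N)$ primes by Fact~\ref{fact:greedy}, and record for each test a chosen prime that passes it.

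\step{Preprocessing Step 3: Count Modulo $P\pi$}

For each chosen $\pi$, define matrices over $\mathbb{Z}[y]/(y^{P\pi}-1)$ by
\[
A_{I,c}=\sum_{x\in I,\ b_x=c}y^{-p_c(x-1)},\qquad B_{c,r}=y^{p_c(r)},
\]
where $I$ ranges over blocks and $r$ over positive multiples of $\rho T$. For $r\ge\max I$ we have $(AB)_{I,r}=\sum_{x\in I}y^{\rk(x,r)}$. The outer dimension is at most $m/\rho$ and the modulus is at most $2P\rho$. So Lemma~\ref{lem:mm} computes the product in $\tO((D+T)T)$ time and $\tO(T^2)$ space, regardless of $\rho$.

We also run all three steps on the reversed sequence.

\step{Handling Queries}

We may assume $v\le2F$, since otherwise the answer is zero. To evaluate~\eqref{eq:peel} for a block $I$, put $u=\lfloor v/P\rfloor$ and take the prime $\pi$ recorded for $(I,r,u)$. A coefficient of $(AB)_{I,r}$ gives the number of $x\in I$ with $\rk(x,r)\equiv v\pmod{P\pi}$. If $\rk(x,r)=v+kP\pi$ with $k\neq0$, then $u(x,r)=u+k\pi$, so $x\in E_\pi(I,r,u)$. We list this set from the range trees in $\tO(U+T)=\tO(T)$ time, compute $\rk(x,r)$ for its members, and subtract the false matches. The structure for the reversed sequence removes a block from the right end of an interval in the same way.

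Now consider an arbitrary interval $(l,r]$. Remove fewer than $2T$ single elements from its ends, in $\tO(1)$ time each, until it is empty or both ends are multiples of $T$. Then proceed with $\rho=1,2,4,\ldots$, stopping as soon as the interval is empty. If $l/(\rho T)$ is odd, remove a block of length $\rho T$ on the left. If $r/(\rho T)$ is odd, remove one on the right. Both ends are now multiples of $2\rho T$. We remove $O(\log N)$ blocks, and the contributions of all removals sum to $\Phi_v(l,r)$.

\step{Time and Space Complexity}

A query takes $\tO(T)$ time. Since $F^2/P=T$, we have $nU=O((D+T)T)$, and also $nU\le2NF/P=2F^2T$. The static structure thus meets the requirements of Lemma~\ref{lem:dyn}.
\end{proof}

We turn to frequent values. The structure in the following lemma is built for a fixed set of values, and it remains responsible for each of them until that value has been updated too many times.

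\begin{lemma}\label{lem:frequent}
Let $D$ and $f$ be powers of two with $f\ge F$ and $Df\le N$. Let $C$ be a set of at most $D$ values, each with at most $f$ occurrences at time $s$. Call a value of $C$ \emph{fresh} as long as at most $F^2/D$ updates after time $s$ have inserted or deleted that value.

There is a data structure that is built from the state at time $s$ in $\tO(DfT/F)$ time, processes each of the next $2F^2$ updates in worst-case $\tO(T)$ time, and uses $\tO(F^2T)$ space. Given a range $R=[l,r]$, it returns in worst-case $\tO(T)$ time a number that is at most $\mu(R)$, and that equals $\mu(R)$ if some fresh value of $C$ is a mode of $R$.
\end{lemma}

\begin{proof}
If $D\le T$, a query computes $n_c(R)$ for every $c\in C$. So let $D>T$. We will find $S\subseteq C$ with $|C\setminus S|\le D/2$, and build a \emph{layer} that has the stated guarantees with $S$ in place of $C$. We then recurse on $C\setminus S$ with $D/2$ in place of $D$, which only relaxes the condition for being fresh. There are $O(\log N)$ layers, and a query returns the largest of their answers. If $|C|\le D/2$ we take $S=\emptyset$, so assume $|C|>D/2$.

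Put $W=F^2/D$ and $G=f/W=Df/F^2$. Both are powers of two. The hypotheses and~\eqref{eq:params} give
\begin{equation}\label{eq:layer}
1\le W\le P,\qquad 1\le G\le F,\qquad f\le m,\qquad D\le GF .
\end{equation}
The preprocessing time allowed is $\tO(GFT)$. By~\eqref{eq:layer}, this covers both $\tO(DT)$ and $\tO(G^2T)$.

\step{Preprocessing Step 1: Create a Grid}

Cut the positions into $G$ consecutive ranges, each containing at most $F^2$ of the time-$s$ occurrences of values in $C$. Positions created later are assigned to these ranges by comparison with the cut points. For $0\le h\le H=\log_2G$, a \emph{block} of level $h$ is an aligned union of $2^h$ consecutive ranges of this partition. The blocks of each level are numbered from $0$.

A \emph{cell} of level $h$ is a pair $\kappa=(i,j)$ of block numbers of that level with $i\le j$. Let $\out(\kappa)$ be the union of blocks $i,\ldots,j$. Let $\inn(\kappa)$ be the union of blocks $i+1,\ldots,j-1$, which may be empty. A range $R=[l,r]$ \emph{belongs to} $\kappa$ if $l$ lies in block $i$ and $r$ in block $j$. In that case $\inn(\kappa)\subseteq R\subseteq\out(\kappa)$.

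For $h<H$, the parent of $(i,j)$ is the cell $(\lfloor i/2\rfloor,\lfloor j/2\rfloor)$ of level $h+1$. Passing to the parent can only shrink $\inn(\kappa)$ and enlarge $\out(\kappa)$.

\step{Preprocessing Step 2: Assign the Guards}

For $c\in C$, let the \emph{sample} $Y_c$ consist of every $W$-th position of $X_c^s$. Then $|Y_c|\le G\le F$, and for every range $R$,
\begin{equation}\label{eq:sample}
\big|\,n_c^s(R)-W\cdot|Y_c\cap R|\,\big|\le W .
\end{equation}
Insert the samples into a structure $\mathcal{A}$ from Lemma~\ref{lem:small}. Process the cells $\kappa$ of level $0$ in any order. Ask $\mathcal{A}$ the maximum query $\inn(\kappa)$, and call the returned value the \emph{guard} $g(\kappa)$. As soon as a value guards $2W$ cells, remove its sample from $\mathcal{A}$.

At most $G^2/(2W)\le F^2/(2W)=D/2$ samples are removed, so $\mathcal{A}$ never becomes empty. Let $S$ be the set of values whose samples remain, and define
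\[
\theta(R)=W\max_{c\in S}|Y_c\cap R| .
\]
This function does not change with later updates. It is monotone under inclusion and lies in $[0,f]$. Compute it on $\inn(\kappa)$ and $\out(\kappa)$ for all cells of all levels. Altogether this step makes $O(D+G^2)$ operations on $\mathcal{A}$, which is within the allowed time.

For a cell $\kappa$ of level $0$, let $\Delta(\kappa)$ be the number of updates to the value $g(\kappa)$ after time $s$, and put
\[
\lo(\kappa)=\theta(\inn(\kappa))-W-\Delta(\kappa),\qquad \hi(\kappa)=\theta(\out(\kappa))+2W .
\]

\begin{claim}
If $R$ belongs to a cell $\kappa$ of level $0$, and a fresh value $c\in S$ is a mode of $R$, then $\lo(\kappa)\le\mu(R)\le\hi(\kappa)$.
\end{claim}

To see this, note that all samples of $S$ were in $\mathcal{A}$ when $g=g(\kappa)$ was chosen. Hence $W|Y_g\cap\inn(\kappa)|\ge\theta(\inn(\kappa))$. By~\eqref{eq:sample},
\[
\mu(R)\ge n_g(\inn(\kappa))\ge n_g^s(\inn(\kappa))-\Delta(\kappa)\ge\lo(\kappa).
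\]
This holds even if $g$ is not in $S$ or is not fresh. On the other side, $\mu(R)=n_c(R)\le n_c^s(\out(\kappa))+W\le\hi(\kappa)$.

\step{Preprocessing Step 3: Choose the Primes}

The \emph{window} of level $h$ and index $w$ is the integer interval $[w2^hW,(w+1)2^hW)$, for $0\le w<4G/2^h$. The windows of each level partition $[0,4f)$. A \emph{node} $\nu=(\kappa,V)$ is a cell and a window of the same level. Its parent consists of the parent of $\kappa$ and the window of the next level that contains $V$. There are $O(G^3)$ nodes.

For a node $\nu=(\kappa,V)$ and $c\in S$, define the integer interval
\[
Z_{\nu,c}=\big[\,n_c^s(\inn(\kappa))-W-\max V,\ \ n_c^s(\out(\kappa))+W-\min V\,\big].
\]
For a prime $q\in(P,2P]$, let $L_q(\nu)$ be the list of $c\in S$ for which $Z_{\nu,c}$ contains a nonzero multiple of $q$. These lists depend only on the state at time $s$. They have two properties.
\begin{enumerate}
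\item[(a)] Let $R$ belong to $\kappa$, let $v\in V$, and let $c\in S$ be fresh. If $n_c(R)\equiv v\pmod q$ and $n_c(R)\ne v$, then $c\in L_q(\nu)$. This is because $n_c(R)-v\in Z_{\nu,c}$.
\item[(b)] If $\nu'$ is the parent of $\nu$, then $L_q(\nu)\subseteq L_q(\nu')$. This is because $Z_{\nu,c}\subseteq Z_{\nu',c}$.
\end{enumerate}

Let $\nu$ have level $h$. The set $\out(\kappa)\setminus\inn(\kappa)$ consists of at most two blocks, so
\[
\sum_{c\in S}|Z_{\nu,c}|\le 2\cdot2^hF^2+D(2W+2^hW)\le5\cdot2^hF^2=5\cdot 2^hPT .
\]
Let $e_q(\nu)$ be the number of pairs $(c,z)$ with $c\in S$, $z\in Z_{\nu,c}\setminus\{0\}$ and $q\mid z$. Then $|L_q(\nu)|\le e_q(\nu)$. By Fact~\ref{fact:primes}, the average of $e_q(\nu)$ over $q$ is at most $2^h\beta$ for a fixed $\beta=O(T\log^2N)$.

As in~\cite{JPSX}, we work with the count $\sigma_q(\nu)$ that also allows $z=0$. The difference $\sigma_q(\nu)-e_q(\nu)$ does not depend on $q$. Call $q$ \emph{good} for $\nu$ if
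\[
\sigma_q(\nu)-\min_{q'}\sigma_{q'}(\nu)\le 2(H+1)\,2^h\beta ,
\]
where $q'$ ranges over the primes in $(P,2P]$. The left-hand side equals $e_q(\nu)-\min_{q'}e_{q'}(\nu)$, so it lies between $e_q(\nu)-2^h\beta$ and $e_q(\nu)$. By Markov's inequality, at most a $1/(2(H+1))$ fraction of the primes are not good for $\nu$. Moreover, every good prime satisfies
\begin{equation}\label{eq:short}
|L_q(\nu)|\le(2H+3)\,2^h\beta=\tO(2^hT).
\end{equation}
For each node of level $0$, at least half of the primes are therefore good for it and for all of its ancestors. By Fact~\ref{fact:greedy}, we can choose a set $\mathcal{Q}$ of $O(\log N)$ primes that contains such a prime for every node of level $0$.

It remains to compute all the numbers $\sigma_q(\nu)$. We have
\[
\sigma_q(\nu)=\sum_{c\in S}\Big\lfloor\frac{\max Z_{\nu,c}}{q}\Big\rfloor-\sum_{c\in S}\Big\lfloor\frac{\min Z_{\nu,c}-1}{q}\Big\rfloor .
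\]
Each sum has the form $\sum_{c\in S}\lfloor(n_c^s(R)-a)/q\rfloor$, where $a$ does not depend on $c$ and $R$ is a possibly empty union of consecutive blocks. Since $\lfloor z/q\rfloor=(z-(z\bmod q))/q$, such a sum follows in $O(q)$ time from $\sum_{c\in S}n_c^s(R)$ and the histogram of the numbers $n_c^s(R)$ modulo $q$.

The first quantity is a difference of prefix sums. For one prime, all histograms come from a single $(G+1)\times|S|\times(G+1)$ product of the kind used in Lemma~\ref{lem:residue}, with rows and columns indexed by the block boundaries. By Lemma~\ref{lem:mm} it takes $\tO((G/m)DT)$ time. There are at most $P$ primes and $PG\le m$, so all the products take $\tO(DT)$ time. Evaluating the sums and choosing $\mathcal{Q}$ takes $\tO(G^3P^2)$ time, and $G^3P^2\le GF\cdot Pm\le GFT$.

\step{Preprocessing Step 4: Build the Initial Nodes}

We \emph{build} a node $\nu$ of level $h$ as follows, once its parent has been built. For each $q\in\mathcal{Q}$ for which the parent stores a list, compute $L_q(\nu)$ by filtering that list, as (b) permits. Store the result if it satisfies~\eqref{eq:short}. At level $H$, filter $S$ itself for every $q\in\mathcal{Q}$. Since $|S|\le D\le 2^HT$, building a node of level $h$ takes $\tO(2^hT)$ time in either case. By the choice of $\mathcal{Q}$, every built node of level $0$ stores a list for at least one prime.

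Going from level $H$ down to level $0$, build for each cell $\kappa$ of level $h$ all nodes $(\kappa,V)$ such that $V$ meets the interval
\[
K(\kappa)=\big[\,\theta(\inn(\kappa))-W-2^{h+1}W,\ \ \theta(\out(\kappa))+2W\,\big].
\]
By monotonicity of $\theta$, this interval is contained in that of the parent cell. So the required parents have been built.

The number of nodes built for $\kappa$ is
\[
O\Big(1+\frac{\theta(\out(\kappa))-\theta(\inn(\kappa))}{2^hW}\Big).
\]
We have $\out(i,j)=\inn(i-1,j+1)$. Hence, over the cells $(i,j)$ of level $h$ with a fixed sum $i+j$, the numerators telescope to at most $f=GW$. There are fewer than $2G/2^h$ possible sums. So we build $O((G/2^h)^2)$ nodes of level $h$, and the total time is $\tO(G^2T)$.

Finally, for each $q\in\mathcal{Q}$, insert the sets $X_c^s$ with $c\in S$ into a structure $\mathcal{R}_q$ from Lemma~\ref{lem:residue}. This takes $\tO(DT)$ time.

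\step{Handling Updates}

We keep in $\mathcal{A}$ the samples of the fresh values of $S$, and in each $\mathcal{R}_q$ their current sets of occurrences. These sets have size at most $f+W\le2m$. When a value of $S$ is updated and stays fresh, we replace its set in every $\mathcal{R}_q$. When it ceases to be fresh, we remove it from all these structures. This takes $\tO(T)$ time.

We must also build more nodes as the bounds $\lo(\kappa)$ decrease. Fix a cell $\kappa$ of level $0$, let $\kappa_h$ be its ancestor of level $h$ (with $\kappa_0=\kappa$), and let $w_h=\lfloor\lo(\kappa)/(2^hW)\rfloor$. Ignoring negative indices throughout, we maintain the following invariant for all $h$.
\begin{quote}
Every node of $\kappa_h$ with window index between $w_h-1$ and $\lfloor\hi(\kappa)/(2^hW)\rfloor$ has been built.
\end{quote}
Initially $K(\kappa_h)\supseteq[\lo(\kappa)-2^{h+1}W,\hi(\kappa)]$. So the invariant holds, and the node of index $w_h-2$ has been built as well. This covers the first decrease of $w_h$.

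Each time $w_h$ decreases, we start building the node of $\kappa_h$ with index $w_h-2$, for the new $w_h$. If $h<H$, its parent has index $\lfloor(w_h-2)/2\rfloor=w_{h+1}-1$, and has been built by the invariant. The next decrease of $w_h$ comes after exactly $2^hW$ further updates to $g(\kappa)$. We spread the $\tO(2^hT)$ work evenly over these updates, so the node is complete when the invariant first requires it. Different cells may build the same node, which does no harm.

An update to $g(\kappa)$ thus performs $\tO(T/W)$ work on behalf of $\kappa$, summed over all levels. A value guards at most $2W$ cells, so an update takes $\tO(T)$ time in the worst case.

\step{Handling Queries}

Let $R$ belong to the cell $\kappa$ of level $0$. If $S$ has no fresh value, return $0$. Otherwise let $z$ be $W$ times the answer of $\mathcal{A}$ to the maximum query $R$. By~\eqref{eq:sample} and freshness, $z$ is within $2W$ of the largest $n_c(R)$ over fresh $c\in S$.

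At most five windows $V$ of level $0$ meet $[z-2W,z+2W]$. For each of them such that $\nu=(\kappa,V)$ has been built, take a prime $q$ for which $L_q(\nu)$ is stored. A residue query to $\mathcal{R}_q$ gives, for every $v\in V$, the number of fresh $c\in S$ with $n_c(R)\equiv v\pmod q$. Compute $n_c(R)$ for each fresh $c\in L_q(\nu)$, and subtract the false matches. As $|V|=W<q$, each listed value affects at most one $v$. By (a), we now know for each $v\in V$ exactly how many fresh $c\in S$ have $n_c(R)=v$.

Return the largest $v$ found to have a positive count, or $0$ if there is none. This takes $\tO(T)$ time by~\eqref{eq:short}, and the result is at most $\mu(R)$. Suppose that a fresh value of $S$ is a mode of $R$. Then $|\mu(R)-z|\le2W$. By the claim and the invariant, the node of $\kappa$ whose window contains $\mu(R)$ has been built. Hence we return $\mu(R)$.

\step{Time and Space Complexity}

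Each preprocessing step takes $\tO(GFT)=\tO(DfT/F)$ time. The preprocessing and $2F^2$ updates together take $\tO(F^2T)$ time, which also bounds the space. Summing over the $O(\log N)$ layers proves the lemma.
\end{proof}

To prove the theorem, we rebuild copies of this structure often enough that every frequent value is either fresh in one of them or cheap to check directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to compute $\mu(R)$. For a query $[l,r]$, binary search then finds the least $r'$ such that the mode of $a_l,\ldots,a_{r'}$ has the same frequency as that of $a_l,\ldots,a_r$. The value $a_{r'}$ is a mode of the query range. We compute $\mu(R)$ as the maximum of several numbers, each of which is at most $\mu(R)$.

\step{Infrequent Values}

Call a value \emph{infrequent} if it currently has at most $2F$ occurrences. Keep the sets $X_c$ of the infrequent values in the structure of Lemma~\ref{lem:small}. An update causes at most one change to this family. If an infrequent value is a mode of $R$, a maximum query returns $\mu(R)$.

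\step{Recently Updated Values}

For each value involved in one of the last $2T$ updates, a query computes $n_c(R)$ directly.

\step{Rebuilding for Frequent Values}

Let $J=\log_2P$, so that $\tau_J=F^2$. Let $\lambda$ be a power of two with $2J\le\lambda<4J$. For $0\le j\le J$ and each positive multiple $s'$ of $\tau_j$, define a set of values $C_{j,s'}$ as follows.
\begin{itemize}
\item For $j<J$, it contains each value $c$ with $|X_c^{s'}|\ge F$ that was updated more than $|X_c^{s'}|/F$ times during $(s'-2\tau_j,s']$.
\item For $j=J$, it contains each value $c$ with $|X_c^{s'}|\ge F$.
\end{itemize}
The values of $C_{j,s'}$ have at most $2F\tau_j$ occurrences in total at time $s'$. For $j<J$ this follows by counting updates, and for $j=J$ from $N=F\tau_J$. The set can be found from the update log in $\tO(\tau_jT)$ time.

Split $C_{j,s'}$ into classes, one for each power of two $f\ge F$, containing the values with $f/2<|X_c^{s'}|\le f$. If a class has $k\ge1$ values, then $kf\le\min\{2N,4F\tau_j\}$. If $f>m$, then $k<2T$, and a query simply computes $n_c(R)$ for each value of the class. Otherwise put
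\[
D=\min\big\{2^{\lceil\log_2k\rceil},\ N/(\lambda f)\big\}.
\]
This is a power of two and at least $1$. Split the class into at most $2\lambda$ groups of at most $D$ values, and apply Lemma~\ref{lem:frequent} to each group at time $s'$. Since $D\le2k$, each application takes $\tO(kfT/F)=\tO(\tau_jT)$ time. Since $F^2/D\ge\lambda f/F$, a value of the class is fresh as long as it has been updated at most $\lambda f/F$ times after time $s'$.

We spread all this work over the first $\tau_j/2$ updates after time $s'$. During the next $\tau_j/2$ updates, we feed the new structures the logged updates, two at a time. Persistence provides the versions of the sets that they need. The structures are up to date at time $s'+\tau_j$, and we maintain them until time $s'+2\tau_j$. They thus receive at most $2F^2$ updates. A query at time $s$ consults the structures for $C_{j,s_j}$, for every $j\le J$ with $s_j>0$.

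\step{Correctness}

Let $c$ be a mode of $R$ at time $s$ that is neither infrequent nor recently updated. By~\eqref{eq:schedule}, it has not been updated after time $s_0$. Write $f_i=|X_c^{s_i}|$, so that $f_0>2F$.

Whenever $f_i\ge F$ we have $s_i>0$, so $C_{i,s_i}$ is defined. Suppose also that $i<J$ and $c\notin C_{i,s_i}$. Then $c$ was updated at most $f_i/F$ times during $(s_i-2\tau_i,s_i]$, an interval that contains $(s_{i+1},s_i]$. Hence $f_{i+1}\ge(1-1/F)f_i$.

For large $N$ we have $(1-1/F)^J\ge1/2$. By induction, $f_i\ge F$ holds up to the first level $j$ with $c\in C_{j,s_j}$. Such a level exists, because level $J$ takes every value with at least $F$ occurrences. The same estimate gives $f_i\le2f_j$ for all $i\le j$. If $f\ge f_j$ is the parameter of the class of $c$ in $C_{j,s_j}$, then the number of updates to $c$ after time $s_j$ is at most
\[
\sum_{i<j}\frac{f_i}{F}\le\frac{2Jf_j}{F}\le\frac{\lambda f}{F}.
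\]
So either $f>m$ and the query checks $c$ directly, or $c$ is fresh in one of the structures consulted. In both cases the query finds $\mu(R)$.

\step{Time and Space Complexity}

At any time, $\tO(1)$ structures are in use or under construction. Each receives $\tO(T)$ work per update, answers a query in $\tO(T)$ time, and occupies $\tO(F^2T)$ space. The memory of discarded structures is reused. All steps are deterministic and all time bounds hold in the worst case. Since $T=\Theta(N^t)$ and $F^2T=\Theta(N^{t+2/3})$, the theorem follows.
\end{proof}

\end{document}
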